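\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\N^{\N}}
\newcommand{\Pow}{\operatorname{P}}
\newcommand{\roth}{[\N]^{\infty}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\x}{\times}
\newcommand{\sgg}{\mathsf{S}_1(\Gamma,\Gamma)}
\newcommand{\scgg}{\mathsf{S}_1^{\mathrm{c}}(\Gamma,\Gamma)}
\newcommand{\sbgg}{\mathsf{S}_1(\Gamma_{\mathrm{Bor}},\Gamma_{\mathrm{Bor}})}
\newcommand{\GN}{\binom{\Omega}{\Gamma}}
\newcommand{\set}[2]{\{\,#1 : #2\,\}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
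\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Towers, products and compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{unbounded tower, $\sgg$, $\gamma$-set, selection principles, products}
\subjclass[2020]{54D20, 03E17, 03E75}

\begin{document}

\begin{abstract}
Szewczak and W\l udecka proved that multiplying a set satisfying $\sbgg$ by finitely many $\fb$-generalized tower sets yields a space satisfying $\sgg$.
We give a short proof of this theorem.
We require the selected open sets to contain compact sets that still form a point-cofinite cover.
With this stronger conclusion, the towers can be attached one at a time, by a compactness argument.
The same argument also gives their product theorem for the Gerlits--Nagy property.
\end{abstract}

\maketitle

\section{Introduction}

Let $\N=\{1,2,\dotsc\}$.
Its power set $\Pow(\N)$, which we identify with the Cantor set in $\R$, consists of the family $\Fin$ of finite sets and the family $\roth$ of infinite sets.
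We write $x(n)$ for the $n$th element of a set $x\in\roth$, so that $\roth\sub\NN$.
\emph{Almost all} means all but finitely many.
A set $A\sub\NN$ is \emph{bounded} if there is $g\in\NN$ such that each $f\in A$ satisfies $f(n)\le g(n)$ for almost all $n$.
The least size of an unbounded set is denoted by $\fb$.
A \emph{$\fb$-unbounded tower} is an unbounded set $\set{x_\alpha}{\alpha<\fb}\sub\roth$ such that $x_\beta\sm x_\alpha$ is finite whenever $\alpha<\beta$.

An infinite family of proper subsets of a space is a \emph{$\gamma$-cover} if every point lies in almost all of its members.
Scheepers's property $\sgg$~\cite{Sch96} asserts that, given open $\gamma$-covers $\cU_1,\cU_2,\dotsc$, some sets $U_k\in\cU_k$ form a $\gamma$-cover.
The same assertion for $\gamma$-covers by Borel sets is denoted by $\sbgg$.
As in~\cite{SW}, we work with \emph{sets of reals}, that is, with spaces that embed in $\R$, and with their finite products.

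If $X$ is a $\fb$-unbounded tower, then $X\cup\Fin$ satisfies $\sgg$~\cite{Sch98,MT}.
Miller and Tsaban extended this to all finite powers under an additivity hypothesis~\cite[Theorem~2.8]{MT}.
Miller, Tsaban and Zdomskyy extended it to the product with a set satisfying $\sbgg$~\cite[Theorem~7.1]{MTZ}.
The main theorem of Szewczak and W\l udecka~\cite[Theorem~3.1]{SW} contains both results and needs no additional hypothesis.
It is Theorem~\ref{thm:main} below, and our purpose is to simplify its proof.

The original proof treats all towers at once.
It merges them using groupwise density~\cite[Lemma~2.3]{SW}, assigns intervals to the points of the last factor by a system of Borel functions~\cite[Lemma~3.2]{SW}, and corrects the resulting selection using open dense subsets of $\roth$~\cite[Lemma~3.3]{SW}.
The construction of these Borel functions is the longest step, and it is also used in later work on products~\cite{PSZ}.

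We need none of these three lemmas.
We strengthen the induction hypothesis so that it supplies \emph{compact} subsets of the selected open sets.
One interval then serves a whole compact set of points, and two selections are combined by taking unions.
The complete proof occupies Sections~\ref{sec:towers} and~\ref{sec:main}.
Its only outside ingredient is the standard description of $\sbgg$ by bounded Borel images, which is used in~\cite{SW} as well.
The last two sections are supplements: we recover the theorem of~\cite{SW} on the Gerlits--Nagy property, and we show that our strengthening is necessary for a product with a tower to satisfy $\sgg$.

Several of the ideas are known.
Omitting intervals goes back to Galvin and Miller~\cite[Lemma~1.2]{GM} and was developed by Tsaban~\cite{Ts}; our Lemma~\ref{lem:key} is a version of that method with a parameter.
From~\cite{SW} we keep the plan of first covering all but a small part of a tower, and then absorbing the small part into the last factor.
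Shrinking open $\gamma$-covers to closed ones appears in the work of Bukovsk\'y and Hale\v{s}~\cite{BH} and of Sakai~\cite{Sa} on function spaces.
Our contribution is to carry a compact shrinking through the induction.

\section{Generalized towers and compact sets}\label{sec:towers}

We write $[k,j):=\set{i\in\N}{k\le i<j}$, and say that a set \emph{omits} this interval if it is disjoint from it.

\begin{defn}[{\cite[Definition~2.2]{SW}}]\label{def:tower}
Fix an uncountable cardinal $\kappa$.
A set $X\sub\roth$ of size at least $\kappa$ is a \emph{$\kappa$-generalized tower} if every $a\in\roth$ admits $b\in\roth$ and $S\sub X$ with $|S|<\kappa$ such that each $x\in X\sm S$ omits $[a(n),a(n+1))$ for almost all $n\in b$.
In this case $X\cup\Fin$ is a \emph{$\kappa$-generalized tower set}.
\end{defn}

A $\fb$-unbounded tower is a $\fb$-generalized tower: some $x_\alpha$ omits infinitely many of the given intervals~\cite[Lemma~2.13]{Ts}, and $S=\set{x_\beta}{\beta<\alpha}$ works.

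For sets $A_1,A_2,\dotsc$, let $\liminf_n A_n$ be the set of points that lie in $A_n$ for almost all $n$.

\begin{defn}\label{def:c}
A set $Z\sub\R^d$ satisfies $\scgg$ if, whenever $U^k_n\sub\R^d$ are open sets with $Z\sub\liminf_n U^k_n$ for all $k$, there are a function $f\in\NN$ and \emph{compact} sets $K_k\sub U^k_{f(k)}$ with $Z\sub\liminf_k K_k$.
\end{defn}

Discarding the sets $U^k_n$ with $n<k$, we can always require that $f(k)\ge k$.

This property implies $\sgg$.
Indeed, given open $\gamma$-covers $\cU_k$ of $Z$, choose open sets $U^k_1,U^k_2,\dotsc\sub\R^d$ whose traces on $Z$ are distinct members of $\cU_k$.
Each point of $Z$ lies in $Z\cap U^k_{f(k)}$ for almost all $k$.
These are proper subsets of $Z$, so none of them occurs infinitely often, and they form a $\gamma$-cover.

\begin{lem}\label{lem:key}
Let $X$ be a $\kappa$-generalized tower, and let $Z\sub\R^d$ satisfy $\scgg$.
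Let $U^k_n\sub\R\x\R^d$ be open sets with $\Fin\x Z\sub\liminf_n U^k_n$ for all $k$.
There are a set $S\sub X$ with $|S|<\kappa$, numbers $g(n)\ge n$, and compact sets $C_n\sub U^1_{g(n)}\cap\dotsb\cap U^n_{g(n)}$ such that
\[
((X\sm S)\cup\Fin)\x Z\sub\liminf_n C_n.
\]
\end{lem}

\begin{proof}
Let $W^k_n:=U^1_n\cap\dotsb\cap U^k_n$.
Since $\Pow([1,k))$ is a finite subset of $\Fin$, the sets
\[
V^k_n:=\set{z\in\R^d}{\Pow([1,k))\x\{z\}\sub W^k_n}
\]
are open, and $Z\sub\liminf_n V^k_n$ for all $k$.
Choose numbers $f(k)\ge k$ and compact sets $K_k\sub V^k_{f(k)}$ with $Z\sub\liminf_k K_k$.

Fix $k$. As $j>k$ grows, the compact sets
\[
C(k,j):=\set{x\in\Pow(\N)}{x\text{ omits }[k,j)}\x K_k
\]
decrease to $\Pow([1,k))\x K_k$, which is contained in the open set $W^k_{f(k)}$.
By compactness, one of them is contained in $W^k_{f(k)}$.
We can therefore choose $a(1)<a(2)<\dotsb$ recursively so that
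\[
C(a(n),a(n+1))\sub W^{a(n)}_{f(a(n))}\quad\text{for all }n.
\]

Take $b$ and $S$ for this $a$, as in Definition~\ref{def:tower}.
If $x\in(X\sm S)\cup\Fin$ and $z\in Z$, then for almost all $n\in b$ the set $x$ omits $[a(n),a(n+1))$ and $z\in K_{a(n)}$.
Since $a(b(n))\ge n$, the sets $C_n:=C(a(b(n)),a(b(n)+1))$ and the numbers $g(n):=f(a(b(n)))$ are as required.
\end{proof}

\section{Products satisfying $\sgg$}\label{sec:main}

\begin{thm}[{Szewczak--W\l udecka~\cite[Theorem~3.1]{SW}}]\label{thm:main}
If $X_1,\dotsc,X_m$ are $\fb$-generalized towers and $Y$ is a set of reals satisfying $\sbgg$, then the space
\[
(X_1\cup\Fin)\x\dotsb\x(X_m\cup\Fin)\x Y
\]
satisfies $\sgg$.
\end{thm}

Call a set $Y\sub\R^d$ \emph{Borel-bounded} if every Borel map from $Y$ to $\NN$ has bounded image.
By a theorem of Scheepers and Tsaban~\cite[Theorem~1]{ST}, a set of reals satisfies $\sbgg$ if and only if it is Borel-bounded.
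The next two lemmas provide the base and the step of our induction.

\begin{lem}\label{lem:base}
Every Borel-bounded set $Y\sub\R^d$ satisfies $\scgg$.
\end{lem}

\begin{proof}
Let $U^k_n$ be open sets with $Y\sub\liminf_n U^k_n$ for all $k$.
The formula
\[
\varphi(y)(k):=\min\set{n}{y\in U^k_i\text{ for all }i\ge n}
\]
defines a Borel map $\varphi\colon Y\to\NN$.
If $f$ bounds its image, then $Y\sub\liminf_k U^k_{f(k)}$.
Write $U^k_{f(k)}$ as the union of compact sets $K^k_1\sub K^k_2\sub\dotsb$.
The formula
\[
\psi(y)(k):=\min\set{n}{y\in K^k_n\text{ or }y\notin U^k_{f(k)}}
\]
also defines a Borel map.
If $h$ bounds its image, then $Y\sub\liminf_k K^k_{h(k)}$.
\end{proof}

\begin{lem}\label{lem:step}
Let $X$ be a $\kappa$-generalized tower and $Z\sub\R^d$.
If $Z$ and all the sets $S\x Z$, for $S\sub X$ with $|S|<\kappa$, satisfy $\scgg$, then so does $(X\cup\Fin)\x Z$.
\end{lem}

\begin{proof}
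Let $U^k_n$ be open sets with $(X\cup\Fin)\x Z\sub\liminf_n U^k_n$ for all $k$, and take $S$, $g$ and $C_n$ from Lemma~\ref{lem:key}.
As $g(n)\ge n$, we have $S\x Z\sub\liminf_n U^k_{g(n)}$ for all $k$.
Hence there are numbers $f(k)\ge k$ and compact sets $K_k\sub U^k_{g(f(k))}$ with $S\x Z\sub\liminf_k K_k$.
The compact set $C_{f(k)}\cup K_k$ is contained in $U^k_{g(f(k))}$, and
\[
(X\cup\Fin)\x Z\sub\liminf_k\,(C_{f(k)}\cup K_k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $m$ that the product satisfies $\scgg$, for all Borel-bounded subsets $Y$ of Euclidean spaces simultaneously.
The case $m=0$ is Lemma~\ref{lem:base}.

Let $m\ge1$.
The set $Z:=(X_2\cup\Fin)\x\dotsb\x(X_m\cup\Fin)\x Y$ satisfies $\scgg$ by the induction hypothesis.
Let $S\sub X_1$ have size less than $\fb$.
A Borel image of $S\x Y$ in $\NN$ is a union of fewer than $\fb$ Borel images of $Y$, each of them bounded, and so it is bounded.
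Thus the induction hypothesis applies to $S\x Y$ in place of $Y$.
After permuting coordinates, it says that $S\x Z$ satisfies $\scgg$.
Now apply Lemma~\ref{lem:step}.
\end{proof}

Taking a single point for $Y$, we obtain the following.

\begin{cor}[\cite{SW}]
If $X$ is a $\fb$-generalized tower, for instance a $\fb$-unbounded tower, then $(X\cup\Fin)^m$ satisfies $\sgg$ for every $m$.
\end{cor}

\section{Products satisfying $\GN$}

Say that a family of open sets \emph{$\omega$-covers} a set $Z$ if each finite subset of $Z$ lies in one of its members.
The space $Z$ satisfies the Gerlits--Nagy property $\GN$ if each such family of proper open subsets of $Z$ has a subfamily that is a $\gamma$-cover.
By~\cite[Theorem~2]{GN}, this is equivalent to the following statement:
\begin{equation}\label{eq:GN}
\text{if each $\cU_k$ $\omega$-covers $Z$, there are $U_k\in\cU_k$ with $Z\sub\liminf_k U_k$.}
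\end{equation}
The property passes to closed subsets, and the least size of a subset of $\R^d$ that fails it is the pseudointersection number $\fp$, an uncountable cardinal~\cite{GM,JMSS}.
A set of reals is \emph{productively $\GN$} if its product with every set of reals satisfying $\GN$ has this property too.

Lemma~\ref{lem:key} also shortens the proof of the next theorem.
For a proof of part~(1) through the Michael line, see Przybylska~\cite{Pr}.

\begin{thm}[{Szewczak--W\l udecka~\cite[Theorem~4.1]{SW}}]\label{thm:gamma}
\mbox{}
\begin{enumerate}
\item All finite products of $\fp$-generalized tower sets satisfy $\GN$.
\item Suppose that $\fp$-generalized tower sets exist. They are all productively $\GN$ if and only if all sets of reals of size less than $\fp$ are.
\end{enumerate}
\end{thm}

The recursion in the following lemma is modeled on those in~\cite{OT,SW}.

\begin{lem}\label{lem:gamma}
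Let $T=X\cup\Fin$ be a $\fp$-generalized tower set and $Z\sub\R^d$.
If $S\x Z$ satisfies $\GN$ for all $S\sub\R$ with $|S|<\fp$, then so does $T\x Z$.
\end{lem}

\begin{proof}
The set $Z$ satisfies $\GN$.
It therefore satisfies $\scgg$: given sets $U^k_n$, apply~\eqref{eq:GN} to the families $\cU_k$ of bounded open sets whose closure lies in some $U^k_n$.

Let $\cU$ be a family of open subsets of $\R\x\R^d$ that $\omega$-covers $T\x Z$.
We construct subsets $\Fin=S_1\sub S_2\sub\dotsb$ of $T$ of size less than $\fp$, and sets $U^k_n\in\cU$, such that
\begin{equation}\label{eq:layers}
(S_k\cup(T\sm S_{k+1}))\x Z\sub\liminf_n U^k_n.
\end{equation}
Given $S_k$, choose $V_n\in\cU$ with $S_k\x Z\sub\liminf_n V_n$.
Apply Lemma~\ref{lem:key} with every sequence equal to $V_1,V_2,\dotsc$, and put $S_{k+1}:=S_k\cup S$ and $U^k_n:=V_{g(n)}$.

Now apply Lemma~\ref{lem:key} to the sets $U^k_n$, obtaining new $S$, $g$ and $C_n$.
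By~\eqref{eq:layers}, each point of $T\x Z$ lies in $\liminf_n U^k_n$ for all but at most one $k$.
Hence each family $\cU_j:=\set{U^k_{g(n)}}{n\ge j,\ k\le n}$ $\omega$-covers $S\x Z$.
Choose $W_j\in\cU_j$ with $S\x Z\sub\liminf_j W_j$.
Since $W_j$ contains some $C_n$ with $n\ge j$, we have $T\x Z\sub\liminf_j W_j$.
If the members of $\cU$ have proper traces on $T\x Z$, the traces of the sets $W_j$ thus form a $\gamma$-cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
(1) Repeat the induction from the proof of Theorem~\ref{thm:main}, with $Y$ ranging over sets of size less than $\fp$ and with Lemma~\ref{lem:gamma} as the step.

(2) The ``if'' part is immediate from Lemma~\ref{lem:gamma}.
Conversely, a set of reals $A$ of size less than $\fp$ is zero-dimensional, so we may regard it as a subset of the Cantor set $P:=\set{x\sub\N}{x\text{ contains all odd numbers}}$.
Let $X$ be a $\fp$-generalized tower.
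No element of $P$ omits an interval $[2n,2n+2)$, so $|X\cap P|<\fp$.
Thus $(X\sm P)\cup A\cup\Fin$ is a $\fp$-generalized tower set.
It is productively $\GN$, and hence so is its closed subset $A$.
\end{proof}

\section{Remarks and open problems}

The property $\scgg$ is forced on the second factor of a product with an unbounded tower set.

\begin{prop}\label{prop:nec}
Let $X\sub\roth$ be unbounded and $Z\sub\R^d$.
If $E:=(X\cup\Fin)\x Z$ satisfies $\sgg$, then $Z$ satisfies $\scgg$.
\end{prop}

\begin{proof}
Let $U^k_n$ be as in Definition~\ref{def:c}.
Taking finite intersections, we may assume that $U^{k+1}_n\sub U^k_n$.
Choose compact subsets $K^k_{n,1}\sub K^k_{n,2}\sub\dotsb$ of $U^k_n$ whose interiors cover $U^k_n$.
Put $x(i):=\infty$ when $|x|<i$.
Let $W^k_n$ consist of the points $(x,z)\in E$ such that, for each $i\le k$, either $x(i)<n$ or $z$ is interior to some $K^i_{n,j}$ with $j\le x(i)$.
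These sets are open in $E$ and decrease with $k$, and $E=\liminf_n W^k_n$ for all $k$.

There is $f\in\NN$ with $E=\liminf_k W^k_{f(k)}$.
This is clear if for each $k$ some $W^k_n$ equals $E$.
Otherwise, almost all families $\set{W^k_n}{n\in\N}$ are $\gamma$-covers.
Then $\sgg$ gives a $\gamma$-cover by distinct sets $W^{k_i}_{n_i}$ with $k_1<k_2<\dotsb$, and we put $f(i):=n_i$.

Choose $x\in X$ such that $c:=\set{k}{x(k)\ge f(k)}$ is infinite.
Each $z\in Z$ lies in the compact set $L_k:=K^k_{f(k),x(k)}$ for almost all $k\in c$.
Since $L_{c(k)}\sub U^k_{f(c(k))}$, the sets $L_{c(k)}$ are as required.
\end{proof}

\begin{cor}\label{cor:char}
Assume that $\fb=\omega_1$, and let $X$ be a $\fb$-unbounded tower and $Z\sub\R^d$.
Then $(X\cup\Fin)\x Z$ satisfies $\sgg$ if and only if $Z$ satisfies $\scgg$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:nec} and Lemma~\ref{lem:step}, it suffices to check that $\scgg$ passes from $Z$ to $\{s_1,s_2,\dotsc\}\x Z$.
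Given sets $U^k_n$, apply the property of $Z$ to the open sets $\set{z}{\{s_1,\dotsc,s_k\}\x\{z\}\sub U^k_n}$, and take the compact sets $\{s_1,\dotsc,s_k\}\x K_k$.
\end{proof}

It is asked in~\cite[Section~6]{SW} whether multiplication by a $\fb$-unbounded tower set preserves $\sgg$, at least under the Continuum Hypothesis.
By Corollary~\ref{cor:char}, under that hypothesis the question is equivalent to the following one, which we leave open.

\begin{prob}
Does every subset of $\R$ satisfying $\sgg$ satisfy $\scgg$?
\end{prob}

\end{document}
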